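\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}

\begin{document}

\title[Hopf-Galois structures on quasisimple extensions]{A short proof that a quasisimple Galois extension has only two Hopf-Galois structures}
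\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tsang proved that every Hopf-Galois structure on a finite Galois extension with quasisimple Galois group $G$ has type $G$, and that there are exactly two of them. We give a short proof. It does not assume the case of simple $G$, and it needs no computer calculation, no bounds on degrees of representations, and no Schur multiplier other than that of $\PSL_2(7)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a finite Galois extension $L/K$, and write $G$ for its Galois group. Greither and Pareigis \cite{GP} attached to every Hopf-Galois structure on $L/K$ a group of order $|G|$, whose isomorphism class is called the \emph{type} of the structure. We write $e(G,N)$ for the number of structures of type $N$.

This number can be computed inside a permutation group on $N$. For $\eta,x\in N$, put
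\[ \lambda(\eta)(x)=\eta x,\qquad \rho(\eta)(x)=x\eta^{-1},\qquad \conj(\eta)(x)=\eta x\eta^{-1}.\]
The \emph{holomorph} of $N$ is the permutation group
\[ \Hol(N)=\lambda(N)\rtimes\Aut(N)=\rho(N)\rtimes\Aut(N),\]
and a subgroup of it is \emph{regular} if it is transitive on $N$ with trivial point stabilizers. By \cite{GP} and \cite{By96},
\begin{equation}\label{count}
e(G,N)=\frac{|\Aut(G)|}{|\Aut(N)|}\cdot\#\{\text{regular subgroups of $\Hol(N)$ isomorphic to $G$}\}.
\end{equation}
When $G$ is non-abelian, the subgroups $\lambda(G)$ and $\rho(G)$ are distinct and so account for two structures. Carnahan and Childs \cite{CC}, for $N\simeq G$, and Byott \cite{By04}, for all other $N$, showed that a simple group has no more:

\begin{thm}\label{simple thm}
Let $G$ be a finite non-abelian simple group. Then $e(G,G)=2$, and $e(G,N)=0$ whenever $N\not\simeq G$.
\end{thm}

A group $G$ is \emph{quasisimple} if it is perfect and $G/Z(G)$ is simple. Tsang extended both halves of Theorem~\ref{simple thm} to these groups. The first half is \cite[Theorem 1.3]{Ts19}:

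\begin{thm}\label{same type}
Every finite quasisimple group $G$ satisfies $e(G,G)=2$.
\end{thm}

The second half is the main result of \cite{Ts21}:

\begin{thm}\label{other type}
Let $G$ be a finite quasisimple group, and let $N$ be a group of the same order which is not isomorphic to $G$. Then $e(G,N)=0$.
\end{thm}

The aim of this paper is to give a simpler proof of Theorem~\ref{other type}. We prove it in the following form, which is also reached in \cite{Ts21}, and which yields all three theorems above through (\ref{count}).

\begin{thm}\label{main}
Let $N$ be a finite group. A quasisimple regular subgroup of $\Hol(N)$ is equal to $\lambda(N)$ or to $\rho(N)$.
\end{thm}

Our plan, like that of \cite{Ts21}, goes back to \cite{By04}: pass to a characteristically simple quotient of $N$, and separate the abelian case from the non-abelian one. We also keep three of the consequences of the classification of finite simple groups (CFSG) used in \cite{Ts21}, namely Lemmas~\ref{Schreier}, \ref{fpf}, and \ref{Guralnick} below. The proof in \cite{Ts21} needs much more. It uses the Schur multipliers of all finite simple groups, the solution \cite{FA} of Sz\'ep's conjecture, lower bounds for degrees of cross-characteristic representations, bounds for orders of automorphisms, element orders in linear and unitary groups, and several \textsc{Magma} computations. It also quotes the cases in which $G$ is simple or a double cover of an alternating group.

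Most of these tools serve to bound $Z(G)$ and to exploit the bound. We instead use the way $Z(G)$ acts.
\begin{enumerate}[1.]
\item On an irreducible abelian quotient of $N$, the center acts trivially. The order of a single unipotent element then leaves only $\PSL_2(7)$, which Sylow's and Burnside's theorems exclude.
\item On an irreducible non-abelian quotient, the center acts freely modulo the kernel of the action. This replaces both the Schur multipliers and Sz\'ep's conjecture.
\item The conclusion lifts from the quotient to $N$ by an elementary argument, valid for every finite perfect group $G$.
\end{enumerate}
The only Schur multiplier that remains is the classical one of $\PSL_2(7)$.

\section{Crossed homomorphisms}

All groups from now on are finite. Given a group $N$ and $\sigma\in\Hol(N)$, put $\fg(\sigma)=\sigma(1)$. There are unique automorphisms $\ff_\sigma$ and $\fh_\sigma$ of $N$ such that
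\[ \sigma(x)=\fg(\sigma)\,\ff_\sigma(x)=\fh_\sigma(x)\,\fg(\sigma)\quad\text{for all }x\in N.\]
The maps $\ff,\fh:\Hol(N)\to\Aut(N)$ are homomorphisms, with kernels $\lambda(N)$ and $\rho(N)$ respectively, and $\fg$ is a crossed homomorphism with respect to $\ff$. The use of two homomorphisms comes from \cite{CC}; our notation is that of \cite{Ts21} with left and right interchanged. From the definitions,
\begin{equation}\label{fh}
\fh_\sigma=\conj(\fg(\sigma))\,\ff_\sigma\quad\text{and}\quad\sigma\lambda(\eta)\sigma^{-1}=\lambda(\fh_\sigma(\eta))\quad\text{for all }\eta\in N.
\end{equation}
A subgroup $G$ of $\Hol(N)$ is transitive when $\fg|_G$ is surjective, and regular when $\fg|_G$ is bijective. A transitive $G$ equals $\lambda(N)$ if $\ff$ is trivial on $G$, and equals $\rho(N)$ if $\fh$ is trivial on $G$.

Following \cite[Sections 2 and 3]{By24}, we call a normal subgroup $M$ of $N$ \emph{$G$-invariant} if $\ff_\sigma(M)=M$ for all $\sigma\in G$. For us this term always includes normality in $N$. By (\ref{fh}), one may use $\fh$ in place of $\ff$. Characteristic subgroups of a $G$-invariant subgroup are again $G$-invariant. We call $G$ \emph{irreducible} if $N\neq1$ and the only $G$-invariant subgroups are $1$ and $N$. In that case $N$ is characteristically simple, so it is a direct power of a simple group.

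\begin{prop}\label{quotient}
Let $G$ be a regular subgroup of $\Hol(N)$, let $M$ be $G$-invariant, and put $G_M=\{\sigma\in G:\fg(\sigma)\in M\}$.
\begin{enumerate}[(a)]
\item The group $G$ permutes the cosets of $M$, and so induces a transitive subgroup $\overline{G}$ of $\Hol(N/M)$. If $M$ is maximal among the proper $G$-invariant subgroups, then $\overline{G}$ is irreducible.
\item The set $G_M$ is a subgroup of order $|M|$, and it restricts to a regular subgroup of $\Hol(M)$.
\item The group $\overline{G}$ is regular if and only if $G_M$ is normal in $G$, and then $G_M$ is the kernel of $G\to\overline{G}$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\sigma(xM)=\fg(\sigma)\ff_\sigma(x)M$, and $\overline{G}$-invariant subgroups pull back to $G$-invariant ones. This gives (a). Parts (b) and (c) hold because $G_M$ is the stabilizer of the coset $M$.
\end{proof}

We shall use two elementary facts repeatedly.

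\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}[(a)]
\item In a transitive permutation group, a central element with a fixed point is the identity.
\item In a quasisimple group, proper normal subgroups are central and non-trivial quotients are quasisimple.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), the whole group preserves the set of fixed points of a central element. For (b), let $H$ be a non-central normal subgroup of a quasisimple group $G$. Then $G=HZ(G)$, so $G=[G,G]\subseteq H$. The claim about quotients follows.
\end{proof}

\section{Consequences of CFSG}

Throughout this section, $S$ denotes a non-abelian simple group. The next three lemmas are all that we take from the classification. The first two can be found in \cite[Theorems 1.46 and 1.48]{Go}.

\begin{lem}[Schreier's conjecture]\label{Schreier}
The group $\Out(S)$ is solvable.
\end{lem}

\begin{lem}\label{fpf}
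No automorphism of $S$ has the identity as its only fixed point.
\end{lem}

The third is due to Guralnick \cite[Theorem 1 and (3.3)]{Gu}.

\begin{lem}\label{Guralnick}
Let $p$ be a prime and $m\geq1$. If some subgroup of $S$ has index $p^m$, then we are in one of these cases:
\begin{enumerate}[(a)]
\item $S\simeq A_{p^m}$;
\item $S\simeq\PSL_n(q)$, where $n$ is prime and $p^m=(q^n-1)/(q-1)$;
\item $S\simeq\PSL_2(11)$, $M_{11}$, or $M_{23}$, and $m=1$;
\item $S\simeq\PSU_4(2)\simeq\PSp_4(3)$ and $p^m=27$.
\end{enumerate}
\end{lem}

We need only one feature that these groups share.

\begin{lem}\label{element}
In the situation of Lemma~$\ref{Guralnick}$, the group $S$ has an element of order $p^{m-1}$.
\end{lem}
\begin{proof}
In case (a), take a product of two disjoint cycles of length $p^{m-1}$. In case (b), multiplication in $\bF_{q^n}$ gives a cyclic subgroup $\bF_{q^n}^\times/\bF_q^\times$ of order $p^m$ in $\PGL_n(q)$. Since $[\PGL_n(q):\PSL_n(q)]$ divides the prime $n$, the intersection of this cyclic group with $\PSL_n(q)$ has order $p^m$ or $p^{m-1}$. Case (c) is trivial. In case (d), a unipotent element of $\mathrm{Sp}_4(3)$ with a single Jordan block has order $9$, and so does its image in $\PSp_4(3)$.
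\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$ be a quasisimple regular subgroup of $\Hol(N)$. Choose $M$ maximal among the proper $G$-invariant subgroups of $N$. Put $Q=N/M$, and let $\Gamma$ be the image of $G$ in $\Hol(Q)$. By Proposition~\ref{quotient}(a) and Lemma~\ref{basic}(b),
\[ \text{$\Gamma$ is quasisimple, transitive, and irreducible.}\]
Each of the following propositions is proved in its own subsection.

\begin{prop}\label{prop1}
The group $Q$ is non-abelian.
\end{prop}

\begin{prop}\label{prop2}
We have $\Gamma=\lambda(Q)$ or $\Gamma=\rho(Q)$.
\end{prop}

\begin{prop}\label{prop3}
Let $I$ be a minimal non-trivial $G$-invariant subgroup of $N$ with $G_I\subseteq Z(G)$. If the image of $G$ in $\Hol(N/I)$ is $\lambda(N/I)$ or $\rho(N/I)$, then $G$ is $\lambda(N)$ or $\rho(N)$, respectively.
\end{prop}

Theorem~\ref{main} follows from them by induction on $|N|$. If $M=1$, it is Proposition~\ref{prop2}. Otherwise, choose a minimal non-trivial $G$-invariant subgroup $I\subseteq M$. As $\Gamma$ is regular by Proposition~\ref{prop2}, the subgroup $G_M$ is normal in $G$. It is proper, so
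\[ G_I\subseteq G_M\subseteq Z(G).\]
In particular $G_I$ is normal, and the image of $G$ in $\Hol(N/I)$ is regular by Proposition~\ref{quotient}(c). This image is quasisimple, so by induction it is $\lambda(N/I)$ or $\rho(N/I)$. Now apply Proposition~\ref{prop3}.

\subsection{Abelian quotients}

Assume in this subsection that $Q$ is abelian. Then $Q\simeq\bF_p^m$ for a prime $p$ and some $m\geq1$. We write $Q$ additively, so that $\sigma\in\Gamma$ acts by $v\mapsto\fg(\sigma)+\ff_\sigma(v)$, and $\fh_\sigma=\ff_\sigma$. For related results on transitive subgroups of affine groups, see \cite{By04,By24,LWX}.

\begin{lem}\label{affine simple}
The group $\Gamma$ is simple, and $\ff$ embeds it in $\GL_m(p)$.
\end{lem}
\begin{proof}
Since $\Gamma$ is non-abelian, it does not consist of translations, so $\ff(\Gamma)\neq1$. By irreducibility, $\ff(\Gamma)$ fixes no non-zero vector.

Let $z\in Z(\Gamma)$. The subspace $(\ff_z-1)Q$ is $\Gamma$-invariant, so it is $Q$ or $0$. If it is $Q$, then the equation $(\ff_z-1)v=-\fg(z)$ has a solution $v$, and $z$ fixes $v$. If it is $0$, then $z$ is the translation by $\fg(z)$. As $z$ is central, (\ref{fh}) shows that $\ff(\Gamma)$ fixes $\fg(z)$, so $\fg(z)=0$. Either way $z$ has a fixed point, and $z=1$ by Lemma~\ref{basic}(a). Hence $\Gamma$ is simple, and the non-trivial homomorphism $\ff|_\Gamma$ is injective.
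\end{proof}

\begin{lem}\label{affine 168}
We have $|Q|=8$ and $\Gamma\simeq\PSL_2(7)$.
\end{lem}
\begin{proof}
A point stabilizer has index $p^m$ in $\Gamma$. Thus $p^m$ divides $|\GL_m(p)|$, whose $p$-part is $p^{m(m-1)/2}$, and so $m\geq3$. By Lemmas~\ref{element} and~\ref{affine simple}, there is a matrix $u\in\GL_m(p)$ of order $p^{m-1}$. It is unipotent, so
\[ (u-1)^m=0,\quad\text{whereas}\quad(u-1)^{p^{m-2}}=u^{p^{m-2}}-1\neq0.\]
Therefore $p^{m-2}<m$, which forces $p=2$ and $m=3$. All proper subgroups of $\GL_3(2)\simeq\PSL_2(7)$ are solvable, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop1}$]
Suppose that $Q$ is abelian. Lemmas~\ref{affine 168} and~\ref{basic}(b) give $G/Z(G)\simeq\PSL_2(7)$. The Schur multiplier of this group has order $2$ by \cite[Satz V.25.7]{Hu}, so $|Z(G)|\leq2$. Hence $|N|=|G|$ is $168$ or $336$, and $|M|$ is $21$ or $42$. By Sylow's theorem, $M$ has a unique subgroup $P$ of order $7$. It is $G$-invariant, and it is a Sylow subgroup of $N$.

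Since $G$ is perfect and $\Aut(P)$ is abelian, both $\ff(G)$ and $\fh(G)$ act trivially on $P$. By (\ref{fh}) and the surjectivity of $\fg|_G$, we get $P\subseteq Z(N)$. (The same step occurs in \cite{Da}.) By Burnside's normal complement theorem, a central Sylow subgroup has a normal complement, say $R$. This normal Hall subgroup is characteristic in $N$. So the perfect group $G$ has a transitive image in the solvable group $\Hol(N/R)\simeq C_7\rtimes C_6$, which is absurd.
\end{proof}

\subsection{Non-abelian quotients}

We now know that $Q=T^m$, with $T$ non-abelian simple and $m\geq1$. Since $\Aut(T^m)=\Aut(T)^m\rtimes S_m$, we have
\[ \Hol(Q)=\Hol(T)^m\rtimes S_m,\]
where $\Hol(T)^m$ acts on $T^m$ coordinatewise and $S_m$ permutes the coordinates. By irreducibility, the image of $\Gamma$ in $S_m$ is transitive.

\begin{lem}\label{one factor}
We have $m=1$.
\end{lem}
\begin{proof}
Suppose that $m\geq2$. Then $\Delta=\Gamma\cap\Hol(T)^m$ is a proper normal subgroup of $\Gamma$, so it is central. Let $z=(z_1,\dots,z_m)\in\Delta$. As $z$ commutes with $\Gamma$, which is transitive on the coordinates, the $z_i$ are all conjugate in $\Hol(T)$. If $z_1$ fixes a point of $T$, then so does every $z_i$. In that case $z$ fixes a point of $Q$, and $z=1$ by Lemma~\ref{basic}(a). Thus $\Delta$ acts freely on $T$ through $z\mapsto z_1$, and $|\Delta|$ divides $|T|$.

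Now $|T|^m$ divides $|\Gamma|$ by transitivity, and $\Gamma/\Delta$ embeds in $S_m$. Hence $|T|^{m-1}$ divides $m!$. But $|T|$ has an odd prime factor $\ell$, and the exponent of $\ell$ in $m!$ is less than $m/(\ell-1)\leq m/2\leq m-1$. This is a contradiction.
\end{proof}

So $Q=T$. Because $\Gamma$ is perfect, Lemma~\ref{Schreier} shows that $\ff(\Gamma)$ and $\fh(\Gamma)$ lie in $\Inn(T)\simeq T$. Define homomorphisms $\alpha,\beta:\Gamma\to T$ by $\ff_\sigma=\conj(\alpha(\sigma))$ and $\fh_\sigma=\conj(\beta(\sigma))$. Then $\fg(\sigma)=\beta(\sigma)\alpha(\sigma)^{-1}$ by (\ref{fh}), and so
\begin{equation}\label{two sided}
\sigma(x)=\beta(\sigma)\,x\,\alpha(\sigma)^{-1}\quad\text{for all $\sigma\in\Gamma$ and $x\in T$}.
\end{equation}
In particular, $\ker(\alpha)\cap\ker(\beta)=1$.

\begin{lem}\label{onto}
If $\alpha$ and $\beta$ are both non-trivial, then they are both surjective.
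\end{lem}
\begin{proof}
Put $A=\alpha(\Gamma)$ and $B=\beta(\Gamma)$. Transitivity and (\ref{two sided}) give $T=BA=AB$. By symmetry, it is enough to show that $A=T$. Since $\ker(\alpha)$ is central in $\Gamma$, the group $C=\beta(\ker(\alpha))$ is central in $B$. Moreover $|C|=|\ker(\alpha)|$, so
\[ |A||C|=|\Gamma|\geq|T|.\]
Suppose that $A\neq T$. As $T=AB$ and $B$ centralizes $A\cap C$, every conjugate of $A\cap C$ in $T$ lies in $A$. The simplicity of $T$ gives $A\cap C=1$, and the displayed inequality gives $T=AC$. Hence $B=(A\cap B)C$. But $B$ is perfect and $C$ is central in $B$, so $B=[B,B]\subseteq A$. Then $T=AB=A$, a contradiction.
\end{proof}

The last step is the fixed-point argument used in \cite{CC,Ts21}.

\begin{proof}[Proof of Proposition~$\ref{prop2}$]
If $\alpha$ or $\beta$ is trivial, then $\Gamma$ is $\lambda(T)$ or $\rho(T)$, respectively. Otherwise both are surjective by Lemma~\ref{onto}. Their kernels are central and $Z(T)=1$, so both kernels equal $Z(\Gamma)$. These kernels meet trivially, so $\alpha$ and $\beta$ are isomorphisms. Thus $|\Gamma|=|T|$, and $\Gamma$ is regular. By Lemma~\ref{fpf}, applied to $\alpha^{-1}\beta\in\Aut(\Gamma)$, there exists $\sigma\neq1$ with $\alpha(\sigma)=\beta(\sigma)$. By (\ref{two sided}), this $\sigma$ fixes the identity of $T$, contrary to regularity.
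\end{proof}

\subsection{Lifting from a quotient}

Let $I$ be as in Proposition~\ref{prop3}, and write $Z=G_I$. This subsection does not use CFSG, and it needs only that the regular subgroup $G$ is perfect.

Conjugation by the permutation $x\mapsto x^{-1}$ preserves $\Hol(N)$ and interchanges $\lambda(N)$ with $\rho(N)$. It preserves the hypotheses on $I$ and has the corresponding effect on $\Hol(N/I)$. We may therefore assume that $G$ induces $\lambda(N/I)$, that is,
\begin{equation}\label{top}
\ff_\sigma(x)\in xI\quad\text{for all $\sigma\in G$ and $x\in N$}.
\end{equation}
Our task is to show that $\ff(G)=1$. We begin with a known application of It\^o's theorem \cite{It}, which says that a product of two abelian subgroups is metabelian; compare \cite{By15,TQ}.

\begin{lem}\label{p group}
For some prime $p$, both $I$ and $Z$ are abelian $p$-groups.
\end{lem}
\begin{proof}
By Proposition~\ref{quotient}(b), the abelian group $Z$ restricts to a regular subgroup $Z_0$ of $\Hol(I)$. The subgroup $\lambda(I)\rtimes\ff(Z_0)$ of $\Hol(I)$ contains $Z_0$, and its stabilizer of $1$ is $\ff(Z_0)$. It therefore equals $Z_0\,\ff(Z_0)$, and It\^o's theorem shows that $I$ is solvable. By minimality $I$ is characteristically simple, so it is an abelian $p$-group. Finally, $|Z|=|I|$.
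\end{proof}

Since $I$ is abelian, (\ref{top}) shows that $\conj(\ff_\sigma(\eta))$ and $\conj(\eta)$ agree on $I$. As $\conj(\ff_\sigma(\eta))=\ff_\sigma\conj(\eta)\ff_\sigma^{-1}$, this means that
\begin{equation}\label{commute}
\text{$\ff_\sigma|_I$ commutes with $\conj(\eta)|_I$ for all $\sigma\in G$ and $\eta\in N$}.
\end{equation}

\begin{lem}\label{bottom}
The group $\ff(G)$ acts trivially on $I$.
\end{lem}
\begin{proof}
For a normal subgroup $H$ of $G$, let $I^H$ be the group of elements of $I$ fixed by $\ff(H)$. It is preserved by $\ff(G)$, and it is normal in $N$ by (\ref{commute}). So $I^H$ is $1$ or $I$. A $p$-group acting on a non-trivial $p$-group has non-trivial fixed points, so $I^Z=I$.

Suppose that $I^G=1$. For $z\in Z$, consider
\[ \delta:N\longrightarrow I;\qquad\delta(x)=\ff_z(x)x^{-1}.\]
Because $\ff_z$ fixes $I$ pointwise, $\delta(x)$ depends only on the coset $xI$. Because $z$ is central, (\ref{top}) then gives
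\[ \ff_\sigma(\delta(x))=\delta(\ff_\sigma(x))=\delta(x)\quad\text{for all }\sigma\in G.\]
Hence $\delta(x)\in I^G=1$ for all $x$, that is, $\ff_z=1$. It follows that $Z=\lambda(I)$.

Thus $G$ centralizes $\lambda(I)$. By the second identity in (\ref{fh}), every $\fh_\sigma$ with $\sigma\in G$ is trivial on $I$. By the first,
\[ \ff_\sigma|_I=\conj(\fg(\sigma))^{-1}|_I.\]
Now (\ref{commute}) shows that the maps $\ff_\sigma|_I$ commute with one another. As $G$ is perfect, they are all trivial, contrary to $I^G=1$. Therefore $I^G=I$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop3}$]
Let $\sigma,\tau\in G$ and $x\in N$. By (\ref{top}), we may write $\ff_\sigma(x)=xu$ and $\ff_\tau(x)=xv$ with $u,v\in I$. Lemmas~\ref{p group} and~\ref{bottom} give
\[ \ff_\sigma\ff_\tau(x)=xuv=xvu=\ff_\tau\ff_\sigma(x).\]
So $\ff(G)$ is abelian as well as perfect, and hence trivial. We conclude that $G=\lambda(N)$.
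\end{proof}

\end{document}
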